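# Subset selection for low-rank approximation: two short proofs via kernel vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodruff and Yasuda (STOC 2023) proved two main theorems on subset selection. One gives offline column subset selection with distortion about $\sqrt k$ for general entrywise losses. The other gives online strong coresets for $\ell_p$ subspace approximation. We give short, self-contained proofs of both, with better bounds. The offline proof uses the trace of the projector onto a kernel. It also gives distortion $O(\sqrt k)$ for the Huber loss, answering a question from that paper. The online proof uses a kernel vector of a Gaussian sketch to reduce the problem to $\ell_p$ subspace embeddings in dimension $k+1$.

## 1. Results and previous work

Throughout, $k\ge1$ is the target rank and $\varepsilon,\delta\in(0,1/2]$.

### 1.1 Offline column subset selection

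For $g:\mathbb R\to[0,\infty)$, write $\|M\|_g=\sum_{i,j}g(M_{ij})$. As in [WY23], assume an approximate triangle inequality and at least linear growth:
$$
g(x_1+\dots+x_t)\le \mathsf{ati}_t\sum_i g(x_i),\qquad 
g(\alpha y)\le \frac{|\alpha|}{\mathsf{lin}}\,g(y)\quad(0<|\alpha|\le1,\ y\ne0). \tag{1}
$$
These force $g(0)=0$: write $0$ as a sum of $t\ge 2$ nonzero numbers tending to $0$. Assume also a routine that solves $\min_x\|b-Bx\|_g$, with fewer than $12k$ unknowns, to within a factor $\mathsf{reg}$.

**Theorem 1.** Given $A\in\mathbb R^{n\times d}$ and the regression routine, a randomized polynomial-time algorithm selects a submatrix $A_S$ of at most $12k(1+\log_{4/3}d)$ columns and computes a matrix $X$ with the following guarantee. For any fixed $L$ of rank at most $k$, with probability at least $1-\delta$,
$$
\|A-A_SX\|_g\le 20\sqrt k\;\frac{\mathsf{reg}\cdot\mathsf{ati}_{12k}}{\mathsf{lin}}\;\|A-L\|_g .
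$$

Song, Woodruff and Zhong [SWZ19] had a factor $k\log k$ in place of $\sqrt k$. Theorem 1.5 of [WY23] gives distortion $O(\sqrt s)\,\mathsf{reg}\cdot\mathsf{ati}_{2s+1}/\mathsf{lin}$ with $O(s\log^2d)$ columns, where $s=O(k\log\log k)$. Theorem 1 gives that statement with $s=12k-1$ and one fewer factor of $\log d$.

The proof in [WY23] combines coresets for John ellipsoids with a sampling analysis on each of $O(\log d)$ level sets. Bhaskara, Mahabadi and Vakilian [BMV23] replaced the first ingredient by a local search on determinants, which removes the $\log\log k$. Our proof needs neither ingredient.

**Theorem 2.** With the same number of columns, the same algorithm achieves:

* distortion $O(\sqrt k)$ for the Huber loss;
* distortion $O(k^{|1/2-1/p|})$ in the entrywise $\ell_p$ norm, for every $1\le p\le\infty$.

The previous Huber bound was $O(k)$ [WY23, BMV23]. Woodruff and Yasuda asked whether $O(\sqrt k)$ is possible and noted that this would be optimal. The $\ell_p$ bound is due to [WY23] for $p>2$, using Lewis weights. For $p<2$ it is due, up to logarithmic factors, to Mahankali and Woodruff [MW21], using $p$-stable variables.

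### 1.2 Online coresets

Fix $1\le p<\infty$ and put $\nu=\max(1,p/2)$. The rows $a_1,\dots,a_n\in\mathbb R^d$ of a fixed matrix $A$ arrive in order. On seeing $a_i$, the algorithm irrevocably chooses a weight $s_i\ge0$, and it stores the row if $s_i>0$. The weights form an *online strong coreset* if
$$
\sum_{i\le t}s_i\operatorname{dist}(a_i,F)^p=(1\pm\varepsilon)\sum_{i\le t}\operatorname{dist}(a_i,F)^p \tag{2}
$$
for every $t\le n$ and every linear subspace $F$ of dimension at most $k$. Distances are Euclidean.

Let $A_{\le t}$ denote the first $t$ rows, $\sigma_j$ the $j$th largest singular value, and $\|A\|=\sigma_1(A)$. Put $\rho_t=\min(\operatorname{rank}A_{\le t},\,k+1)$. As in [WY23], the algorithm is given $n$ and a bound on the conditioning. We need only
$$
\kappa\ \ge\ \max_{t:\,A_{\le t}\ne0}\ \|A\|/\sigma_{\rho_t}(A_{\le t}). \tag{3}
$$

**Theorem 3.** There is a polynomial-time online algorithm that, with probability at least $1-\delta$, satisfies (2) and stores
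$$
O_p\Big(\big(k\log(n\kappa/\delta)\big)^{\nu}\cdot k\,\varepsilon^{-3}\log^{2+p/2}(n/\delta)\Big)
$$
rows. Its additional memory and its arithmetic operations per row are $\tilde O(k(d+k)/\varepsilon)$.

This covers both versions of the online theorem of [WY23], Theorems 8.1 and 8.2.

* **Real inputs.** Their online condition number $\|A\|\max_t\|A_{\le t}^{+}\|$ satisfies (3).
* **Integer entries bounded by $\Delta$.** A nonzero $\rho_t\times\rho_t$ minor of $A_{\le t}$ has absolute value at least $1$. Hence $\sigma_1\cdots\sigma_{\rho_t}\ge1$, and $\kappa=(nd\Delta)^{k+1}$ satisfies (3).

In the integer case [WY23] writes $\log(n\Delta)$, which presumes $d\le\operatorname{poly}(n)$. Some such convention is necessary: for $0/1$ rows with supports of sizes $100^i$, condition (2) with $F=\{0\}$ forces every row to be stored.

The table compares online bounds, omitting logarithmic factors.

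| Source | Rows stored |
|---|---|
| [WY23], real or integer inputs (one term of the bound) | $k^{2\nu+2}\varepsilon^{-c}$, with $c=2+(p+3)\max(1,2/p)\ge7$ |
| [WY25] | $k^{\nu}\varepsilon^{-\max(4/p,\,p)}$ |
| Theorem 3, real inputs | $k^{\nu+1}\varepsilon^{-3}$ |
| Theorem 3, integer inputs | $k^{2\nu+1}\varepsilon^{-3}$ |
| Corollary 9, real inputs | $k^{\nu}\varepsilon^{-3}$ |

Offline, Lin, Mirrokni and Woodruff [LMW26] obtain $\tilde O(k^\nu\varepsilon^{-2})$.

The proof in [WY23] maintains a near-optimal subspace online and bounds how often it changes. It then uses the representative subspaces of [SW18], the coreset argument of [HV20], and VC theory. The proofs in [WY25, LMW26] rest on chaining or other empirical-process estimates.

Our proof of Theorem 3 uses linear algebra, basic facts about Gaussians, Bernstein's inequality, and one net in dimension $k+1$. Corollary 9 is an optional improvement, and it is the only place where we import a sampling theorem.

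### 1.3 What is new and what is borrowed

The new ingredients are the kernel-projector argument (Lemma 4 and its use in Theorem 2), the analysis without level sets (Lemma 5), and the Gaussian reduction (Proposition 6). We do not treat the side results of [WY23], such as those on oblivious embeddings, clustering and active regression.

The offline sample-and-remove algorithm comes from [CGK+17, SWZ19], and ignoring the costliest quarter of the columns comes from [SWZ19, MW21]. Bounding the coefficients in $\ell_2$ is the idea of [WY23]. Combining symmetry with a trace bound is familiar from [CLM+15].

In the online proof, splitting a Gaussian matrix into independent blocks is as in [HMT11], and passing from Euclidean norms to $\ell_p$ norms through Gaussians is as in [SW18]. Thin sketches are used in [FKW21, WY23] to find an approximate subspace. The weights in Section 4 are a variant of the online leverage scores and Lewis weights of [CMP16, WY23a]. We prove everything we need about them.

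## 2. The offline theorems

Fix $L$ of rank at most $k$. Write $A=L+E$, and let $c_j=\|E_j\|_g$. In this section a single subscript on a matrix denotes a column. A column $b$ is *fitted with loss $\ell$* by the columns of $B$ if $\|b-Bx\|_g\le\ell$ for some $x$.

We first prove the following local property, and then show that it suffices.

> **Property $(K)$.** For every $\theta\ge0$, take any list of at most $12k$ columns of $A$, with repetitions allowed, all having $c_j\le\theta$. Then all but at most $3k$ entries of the list are fitted by the other entries with loss $K\theta$.

**Lemma 4.** Under (1), Property $(K)$ holds with $K=5\sqrt k\,\mathsf{ati}_{12k}/\mathsf{lin}$.

*Proof.* Let $A'=L'+E'$ consist of the $r\le12k$ listed columns. Let $Q$ be the orthogonal projector onto $\ker L'\subseteq\mathbb R^r$. The numbers $1-Q_{ii}$ are nonnegative and sum to $\operatorname{rank}L'\le k$. So $Q_{ii}\ge1/2$ for all but at most $2k$ indices $i$.

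For such an $i$, put $v=Q_i/Q_{ii}$. Then
$$
v_i=1,\qquad A'v=E'v,\qquad \|v\|_2^2=1/Q_{ii}\le2. \tag{4}
$$
Since $v_i=1$, the vector $A'v$ is the residual of a fit of column $i$ by the others. By (4), every $|v_j|\le1$ and $\|v\|_1\le\sqrt{2r}\le5\sqrt k$. Now (1) gives
$$
\|E'v\|_g\le\mathsf{ati}_{12k}\sum_j\|v_jE'_j\|_g\le\frac{\mathsf{ati}_{12k}}{\mathsf{lin}}\,\|v\|_1\,\theta\le K\theta.\qquad\square
$$

**The algorithm.** Start with $U=[d]$ and put $J=1+\log_{4/3}d$. While $U\ne\emptyset$, let $N=|U|$ and $h=\lceil N/4\rceil$, and run the following round.

1. Perform $\lceil3\log(J/\delta)\rceil$ independent trials. Each trial draws $12k-1$ columns from $U$, independently and uniformly, and regresses every column of $U$ on them. Its score is the sum of the $h$ smallest losses.
2. Take the trial with the smallest score and add its drawn columns to $S$. Record in $X$ the fits of its $h$ best-fitted columns, and remove those $h$ columns from $U$.

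There are at most $J$ rounds, so $|S|\le12kJ$.

**Lemma 5.** If Property $(K)$ holds, then with probability at least $1-\delta$,
$$\|A-A_SX\|_g\le4K\cdot\mathsf{reg}\cdot\|E\|_g.$$

*Proof.* Sort all $d$ costs as $c_{(1)}\ge\dots\ge c_{(d)}$. Condition on the past, consider one round, and put $\theta=c_{(h)}$. Fewer than $N/4$ columns have $c_j>\theta$.

Draw $12k$ columns from $U$, independently and uniformly. On average at least $9k$ of the draws have $c_j\le\theta$. Apply Property $(K)$ to those draws. On average, then, at least $6k$ draws are fitted by the others with loss $K\theta$. By symmetry, the last draw is fitted by the first $12k-1$ with probability at least $1/2$.

Thus the fraction of $U$ that one trial fits with loss $K\theta$ has mean at least $1/2$. It is therefore at least $1/4$ with probability at least $1/3$. Hence, with probability at least $1-\delta$, the best score in every round is at most $\mathsf{reg}\cdot K\cdot h\,c_{(h)}$.

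The integer intervals $(N-h,N]$ of the successive rounds partition $[d]$. For $r$ in such an interval, $c_{(h)}\le c_{(\lceil r/4\rceil)}$. Therefore
$$
\sum_{\text{rounds}}h\,c_{(h)}\le\sum_{r=1}^dc_{(\lceil r/4\rceil)}\le4\|E\|_g.\qquad\square
$$

Lemmas 4 and 5 prove **Theorem 1**.

**Proof of Theorem 2.** Suppose that $g$ has the following two properties:

* $g(tx)\le\Lambda g(x)$ for $0\le t\le2$;
* $\|Qx\|_g\le\Gamma\|x\|_g$ for every orthogonal projector $Q$ on $\mathbb R^r$ with $r\le12k$.

In the proof of Lemma 4, apply the second property to each row of $E'$:
$$
\sum_i\|E'Q_i\|_g=\|E'Q\|_g\le\Gamma\|E'\|_g\le12k\,\Gamma\theta .
$$
So at most $k$ indices have $\|E'Q_i\|_g>12\Gamma\theta$. At most $2k$ indices have $Q_{ii}<1/2$. For every other index, the residual $E'Q_i/Q_{ii}$ in (4) has loss at most $12\Lambda\Gamma\theta$. Thus Property $(12\Lambda\Gamma)$ holds, and Lemma 5 gives distortion $48\Lambda\Gamma\cdot\mathsf{reg}$.

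*Huber loss.* Here $H(x)=x^2/2$ for $|x|\le1$ and $H(x)=|x|-1/2$ otherwise, so $\Lambda=4$. Minimizing coordinate by coordinate shows that
$$\|x\|_H=\min_{u+v=x}\big(\tfrac12\|u\|_2^2+\|v\|_1\big).$$
Since $\|Qu\|_2\le\|u\|_2$ and $\|Qv\|_1\le\sqrt r\,\|v\|_1$, we may take $\Gamma=\sqrt{12k}$. Regression is a convex program, so we may take $\mathsf{reg}=2$.

*The $\ell_p$ norm.* For $g(x)=|x|^p$, take $\Lambda=\mathsf{reg}=2^p$. Comparing the $\ell_p$ and $\ell_2$ norms gives $\|Qx\|_p\le r^{|1/2-1/p|}\|x\|_p$. After taking $p$th roots, the distortion is at most $192\,(12k)^{|1/2-1/p|}$. For $p=\infty$, run the algorithm with $p=2+\log(nd)$. $\square$

## 3. From subspace approximation to dimension $k+1$

For $q\in(0,1]^n$, a *$q$-sample* is a vector $s$ with independent entries, where $s_i=1/q_i$ with probability $q_i$ and $s_i=0$ otherwise. For $B\in\mathbb R^{n\times(k+1)}$ with rows $b_i$, let $\operatorname{err}(s,B)$ be the least $\eta\ge0$ such that
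$$
\Big|\sum_{i\le t}(s_i-1)|\langle b_i,x\rangle|^p\Big|\le\eta\sum_{i\le t}|\langle b_i,x\rangle|^p\qquad\text{for all }t\text{ and }x .
$$

An *online rule* assigns to $B$ probabilities $\pi_i(B)\in(0,1]$, where $\pi_i(B)$ depends only on $b_1,\dots,b_i$. Given parameters $m$ and $\zeta$, call $B$ *good* if:

* $\sum_i\pi_i(B)\le m$; and
* for every $q\ge\pi(B)$, a $q$-sample has $\operatorname{err}(s,B)\le\varepsilon/4$ with probability at least $1-\zeta$.

**Parameters.** Let $\xi$ be a standard normal variable and $\gamma_p=\mathbb E|\xi|^p$. For $u=C_p\sqrt{\log(2/\varepsilon)}$ with $C_p$ large, $\mathbb E[|\xi|^p\mathbf 1_{|\xi|>u}]\le\varepsilon\gamma_p/8$. Put $\beta=\varepsilon\gamma_p/(16u^p)$. Then every event $\mathcal E$, however it depends on $\xi$, satisfies
$$
\Pr(\mathcal E)\le2\beta\quad\Longrightarrow\quad\mathbb E\big[|\xi|^p\mathbf 1_{\mathcal E}\big]\le\varepsilon\gamma_p/4. \tag{5}
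$$
Set $R=\lceil\beta^{-1}\log(4n/\delta)\rceil$ and $\zeta=\delta/(6R)$.

**The algorithm.** Draw independent standard Gaussian matrices $G_1,\dots,G_R\in\mathbb R^{d\times(k+1)}$. When $a_i$ arrives, keep it with probability
$$
q_i=\max_{r\le R}\pi_i(AG_r),
$$
and give it weight $1/q_i$ if it is kept.

In the analysis, $G$ denotes one more such matrix, independent of everything the algorithm does.

**Proposition 6.** Suppose $AG$ is good with probability at least $1-\zeta$. Then with probability at least $1-\delta$, the algorithm satisfies (2) and stores $O(Rm+\log(1/\delta))$ rows.

*Proof.* **Step 1: fix the probabilities.** Say that row $i$ is *missed* if $\pi_i(AG)>q_i$. Let $u_i$ be an upper $\beta$-quantile of $\pi_i(AG)$, so that
$$\Pr(\pi_i(AG)>u_i)\le\beta\le\Pr(\pi_i(AG)\ge u_i).$$
Then $\Pr(q_i<u_i)\le(1-\beta)^R\le\delta/(4n)$. Except with probability $\delta/4+R\zeta$, therefore, all $q_i\ge u_i$ and all $AG_r$ are good. Fix such $G_1,\dots,G_R$. Now $\sum_iq_i\le Rm$, and each row is missed with probability at most $\beta$ over $G$.

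**Step 2: fix the sample.** Let $s$ be the algorithm's sample. Put $\tilde s_i=1$ if row $i$ is missed, and $\tilde s_i=s_i$ otherwise. Say that $G$ *fails* if $\operatorname{err}(\tilde s,AG)>\varepsilon/4$.

Given $G$, the vector $\tilde s$ is a $\tilde q$-sample for some $\tilde q\ge\pi(AG)$. Hence $\Pr_{s,G}(G\text{ fails})\le2\zeta$. By Markov's inequality, except with probability $2\zeta/\beta\le\delta/3$ over $s$, we have
$$\Pr\nolimits_G(G\text{ fails})\le\beta.$$
By Bernstein's inequality, $s$ has $O(Rm+\log(1/\delta))$ nonzero entries except with probability $\delta/4$.

The excluded events have total probability at most $\delta$. Fix an $s$ outside them. We show that it satisfies (2) for every $F$ and $t$.

**Step 3: average over a kernel vector.** Let $P$ be the orthogonal projector onto $F$. The matrix $PG$ has $k+1$ columns and rank at most $k$. Choose a unit vector $z\in\ker(PG)$ as a measurable function of $PG$.

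The Gaussian matrices $PG$ and $(I-P)G$ are independent. Therefore
$$
Gz=(I-P)Gz\quad\text{is a standard Gaussian vector in }F^\perp .
$$
So $X_i=|\langle a_i,Gz\rangle|^p/\gamma_p$ is distributed as $\operatorname{dist}(a_i,F)^p\,|\xi|^p/\gamma_p$.

Let $\mathcal E_i$ be the event that row $i$ is missed or $G$ fails. It has probability at most $2\beta$. For every $G$,
$$
\Big|\sum_{i\le t}(s_i-1)X_i\Big|\le\frac\varepsilon4\sum_{i\le t}X_i+\sum_{i\le t}(s_i+1)X_i\mathbf 1_{\mathcal E_i}. \tag{6}
$$
If $G$ fails, this is the triangle inequality. Otherwise, apply $\operatorname{err}(\tilde s,AG)\le\varepsilon/4$ at $x=z$, and bound the missed rows by the triangle inequality.

Put $C=\sum_{i\le t}\operatorname{dist}(a_i,F)^p$ and $C_s=\sum_{i\le t}s_i\operatorname{dist}(a_i,F)^p$. Take expectations over $G$ in (6) and use (5):
$$
|C_s-C|\le\frac\varepsilon4C+\frac\varepsilon4(C_s+C)\le\frac{3\varepsilon}4C+\frac14|C_s-C| .
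$$
Hence $|C_s-C|\le\varepsilon C$. $\square$

No union bound over subspaces is needed, because the events in Steps 1 and 2 do not involve $F$.

## 4. An elementary online rule

It remains to supply a rule in dimension $D=k+1$. We may assume $D\le n$ and $\varepsilon\ge1/n$, since otherwise we can store every row. We may also assume $a_1\ne0$ by skipping leading zero rows, since $n$ need only be an upper bound on the number of rows.

Put $\kappa'=3\kappa n^4/\zeta^2$. Call $B\in\mathbb R^{n\times D}$ *well conditioned* if $b_1\neq0$ and every nonzero singular value of every prefix $B_{\le t}$ is at least $\|B\|/\kappa'$.

**Lemma 7.** $B=AG$ is well conditioned with probability at least $1-\zeta$.

*Proof.* We have $\mathbb E\|B\|_F^2=D\|A\|_F^2\le n^2\|A\|^2$. So $\|B\|\le n\sqrt{2/\zeta}\,\|A\|$ except with probability $\zeta/2$.

Fix $t$ and write $\rho=\rho_t$. Let $V$ hold the top $\rho$ right singular vectors of $A_{\le t}$. Then $Z=V^\top G$ is a standard Gaussian $\rho\times D$ matrix. We have $\operatorname{rank}B_{\le t}\le\rho$, and projecting onto the top $\rho$ left singular vectors gives
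$$\sigma_\rho(B_{\le t})\ge\sigma_\rho(A_{\le t})\,\sigma_\rho(Z).$$

Let $\tau=\zeta/(2n^2)$. Since $\rho\le D$, each row of $Z$ lies within distance $\tau$ of the span of the others with probability at most $\Pr(|\xi|\le\tau)\le\tau$. If no row does, then $\|Z^\top y\|_2\ge\tau\|y\|_\infty$ for all $y$, so $\sigma_\rho(Z)\ge\tau/\sqrt n$.

A union bound over all rows and all $t$ costs $\zeta/2$. By (3), the ratio $\|B\|/\sigma_\rho(B_{\le t})$ is then at most $\kappa\, n\sqrt{2/\zeta}\cdot\sqrt n/\tau\le\kappa'$. $\square$

**Lemma 8.** There is an online rule for which every well-conditioned $B$ is good, with
$$
m=O_p\Big(\big(D\log(n\kappa')\big)^\nu\,\varepsilon^{-2}\big(D\log(2/\varepsilon)+\log(n/\zeta)\big)\Big).
$$

*Proof.* Put $\lambda=\|b_1\|_2^2/(n\kappa'^2)$ and $M_0=\lambda I$. For each $i$, define
$$
\ell_i=b_i^\top M_{i-1}^{-1}b_i,\qquad w_i=\min\{1,\max\{1/n,\ \ell_i^{p/2}\}\},\qquad M_i=M_{i-1}+w_i^{1-2/p}b_ib_i^\top .
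$$
Note that $1/n\le w_i^{1-2/p}\le n$. Since $B$ is well conditioned, every nonzero squared singular value of a prefix is at least $n\lambda$. Also $\|B\|\le\kappa'\|b_1\|_2$, so $\|B\|^2\le n\kappa'^4\lambda$.

*The weights have a small sum.* If $w_i>1/n$, then $\ell_i\ge w_i^{2/p}$, and so
$$\det M_i/\det M_{i-1}=1+w_i^{1-2/p}\ell_i\ge1+w_i\ge2^{w_i}.$$
The determinant never decreases, and $M_n\preceq(\lambda+n\|B\|^2)I$. Hence
$$
\sum_iw_i\le T:=1+D\log_2(1+n^2\kappa'^4).
$$

*The weights bound every coordinate.* Let $y=B_{\le t}x$, where we may take $x$ in the row space of $B_{\le t}$. Put $Y=\sum_{i\le t}w_i^{1-2/p}y_i^2$. Then $\lambda\|x\|_2^2\le\|y\|_2^2/n\le Y$. For each $j\le t$,
$$
y_j^2\le2w_j^{2/p}\,Y. \tag{7}
$$
This is clear if $w_j=1$. Otherwise $\ell_j\le w_j^{2/p}$, and Cauchy–Schwarz gives
$$y_j^2\le\ell_j\,x^\top M_{j-1}x\le w_j^{2/p}(\lambda\|x\|_2^2+Y).$$

Normalize so that $\|y\|_p=1$, and put $\mu=\max_j|y_j|^p/w_j$. By (7), $\mu^{2/p}\le2Y$.

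* If $p\ge2$, Hölder's inequality gives $Y\le T^{1-2/p}$.
* If $p<2$, then $Y=\sum_i|y_i|^p(|y_i|^p/w_i)^{2/p-1}\le\mu^{2/p-1}$.

In both cases $\mu\le2^\nu T^{\nu-1}$.

*Sampling.* Put $\eta=\varepsilon/(24p)$ and $\alpha=3\eta^{-2}\big(D\log(3/\eta)+\log(2n/\zeta)\big)$. Define the rule
$$
\pi_i(B)=\min\{1,\ \alpha\,2^\nu T^{\nu-1}w_i\}.
$$
Its sum is at most $m=\alpha(2T)^\nu$.

Let $s$ be a $q$-sample with $q\ge\pi(B)$, and fix $t$ and a unit vector $y$ as above. Terms with $q_i=1$ are deterministic. All other terms have $|y_i|^p/q_i\le1/\alpha$. By Bernstein's inequality, $\sum_{i\le t}s_i|y_i|^p=1\pm\eta$ except with probability $2e^{-\alpha\eta^2/3}$.

For each $t$, the $\ell_p$ unit sphere of the column space of $B_{\le t}$ has an $\eta$-net of size at most $(3/\eta)^D$. With probability at least $1-\zeta$, for every $t$ the seminorm $f(y)=(\sum_{i\le t}s_i|y_i|^p)^{1/p}$ is $1\pm\eta$ on the net.

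The maximum $f^*$ of $f$ on the sphere then satisfies $f^*\le1+\eta+\eta f^*$, and its minimum is at least $1-\eta-\eta f^*$. Thus $f=1\pm3\eta$ on the sphere, and $f^p=1\pm\varepsilon/4$. $\square$

**Proof of Theorem 3.** Lemmas 7 and 8 give the hypothesis of Proposition 6. Since $\varepsilon\ge1/n$,
$$
R=O_p\big(\varepsilon^{-1}\log^{1+p/2}(n/\delta)\big),\qquad m=O_p\big((k\log(n\kappa/\delta))^\nu\,k\,\varepsilon^{-2}\log(n/\delta)\big).
$$
Their product is the stated bound. Besides the sample, the algorithm stores the $R$ Gaussian matrices and one $D\times D$ inverse for each. Each inverse receives one rank-one update per row. $\square$

## 5. Optional: the optimal dependence on $k$

Proposition 6 accepts any online rule. Replacing the net in Lemma 8 by the following known theorem saves a factor of $k$.

> **Lewis weight sampling.** Let $B$ have $n$ rows and at most $T$ columns. Let $v_1,\dots,v_n>0$ sum to at most $2T$, with each $v_j$ at least the $j$th leverage score of $\operatorname{diag}(v)^{1/2-1/p}B$. Sample with probabilities
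> $$\min\{1,\ C_pT^{\nu-1}\eta^{-2}(\log^2T\log n+\log(1/\psi))\,v_j\}.$$
> Then with probability at least $1-\psi$, the sample preserves $\|Bx\|_p^p$ to within $1\pm\eta$ for all $x$.

For $p>2$ this is [WY23a, Theorem 1.3], after padding with zero columns. For $p<2$ it is [WY24, Theorem 3.2] with target vector zero. For $p=2$ it is leverage score sampling.

**Corollary 9.** The number of rows in Theorem 3 can be reduced to $k^\nu\varepsilon^{-3}\log^{O(p)}(n\kappa/\delta)$.

*Proof.* Let $B$ be well conditioned. Inequality (7) says that $v=2w$ meets the hypothesis above for every prefix of $B$, padded with zero rows. Use the resulting probabilities as the rule $\pi$, with $\eta=\varepsilon/8$ and $\psi=\zeta\varepsilon/(8n^2)$.

These probabilities are at least $1/n$, so $\operatorname{err}\le n$ always. A union bound over prefixes shows that a $\pi$-sample satisfies
$$\mathbb E(\operatorname{err}-\varepsilon/8)_+\le\zeta\varepsilon/8.$$

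Now let $q\ge\pi$. A $\pi$-sample can be obtained by thinning and rescaling a $q$-sample, and its conditional mean is then that $q$-sample. Since $\operatorname{err}(\cdot,B)$ is convex, Jensen's inequality gives the same bound for the $q$-sample. By Markov's inequality, $B$ is good. Apply Lemma 7 and Proposition 6. $\square$

The dependence on $k$ is optimal up to logarithmic factors [LWW21]. The dependence on $\varepsilon$ improves on the online bound of [WY25] when $p<4/3$ or $p>3$. It is a factor $1/\varepsilon$ above the offline bound of [LMW26].
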